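\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\rTHH}{\overline{THH}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rK}{\overline{\mathcal{K}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\sma}{\wedge}

\begin{document}

\title{Topological Hochschild Homology of $\tmf$ at Odd Primes}
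\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the homotopy groups of $\THH(\tmf)$ at every odd prime: completely in even degrees, and in odd degrees up to the isomorphism type of a finite group whose order we give explicitly. At $p=3$ we show that $\alpha\beta$ and $\beta^2$ annihilate the summand complementary to $\tmf$, and we find the image of $\beta$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Trace methods approach the algebraic $K$-theory of a connective ring spectrum through its topological Hochschild homology. Even so, there are few ring spectra for which this invariant is known integrally in all degrees. B\"okstedt treated $\F_p$ and $\Z$ \cite{Bo}. At height one, McClure and Staffeldt found the mod $p$ homotopy of $\THH(\ell)$ \cite{MS}. Angeltveit, Hill and Lawson found the integral homotopy of $\THH(\ell)$ and the $2$-local homotopy of $\THH(ko)$, and showed that $\eta^2$ annihilates the summand complementary to $ko$ \cite{AHL}. The integral answer for $ku$ is in \cite{Lee}.

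At height two the available calculations have coefficients in a quotient. Angelini-Knoll, Culver and H\"oning computed $\THH(BP\langle2\rangle)$ with coefficients in $H\Z_{(p)}$, $k(1)$ and $k(2)$ \cite{ACH}, and Angelini-Knoll and Chaminadour recently reached coefficients in $BP\langle1\rangle$ \cite{AC}, with some restrictions on the prime or the form of $BP\langle2\rangle$. For the spectrum $\tmf$ of topological modular forms, Angeltveit and Rognes determined the mod $2$ homology of $\THH(\tmf)$ \cite{AR}. Bruner and Rognes reported on its $K(n)$-localizations and on $2$-primary homotopy calculations in 2008 \cite{BR}. We know of no calculation of $\THH_*(\tmf)$ in all degrees at any prime.

Here we make such a calculation at odd primes. We identify the torsion free quotient with a lattice of differential forms, list the torsion in even degrees, and give a generating function for the order of the torsion in odd degrees. Two questions remain open. We do not treat $p=2$, and we do not determine the isomorphism type of an odd degree torsion subgroup when its order exceeds $p$.

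The main case is $p=3$, where $\tmf$ is not complex orientable. There the modular differential forms have cohomology in arbitrarily high degrees, and so does a sheaf supported at the cuspidal cubic. We show that these cancel above a low filtration, as a result of a single differential.

Several of our tools come from earlier work. The resolution of $\THH(\tmf)$ is that of Hahn, Raksit and Wilson \cite{HRW}, which extends that of Bhatt, Morrow and Scholze \cite{BMS}. Forcing differentials by a vanishing theorem for a localization goes back to \cite{MS}, and determining them by comparing different Bockstein reductions of one object is a method of \cite{AHL}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the algebra of cubic curves and states the results. In Section~\ref{sec:descent} we build the descent spectral sequence from a complex of sheaves $\K$. We find the fiber of $\K$ at the cusp in Section~\ref{sec:cusp} and its cohomology sheaves in Section~\ref{sec:sheaves}, which finishes the case $p\geq5$.

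The last two sections concern $p=3$. Section~\ref{sec:forms} computes the higher cohomology of the differential forms. Section~\ref{sec:last} establishes the remaining differential and assembles the answer.

\section{Preliminaries and Statement of Results}\label{sec:prelim}

\subsection{Algebraic Preliminaries}
Everything is localized at an odd prime $p$, and $q$ is the least power of $p$ greater than $7$. We call internal degree \emph{weight}. In algebra, $\Sigma$ shifts weight and $[-]$ shifts complexes. If $N$ is a graded $\Z_{(p)}$-module that is finite in each weight, we put
\[
\len(N)=\sum_w \operatorname{length}(N_w)\,u^w .
\]
We write $\THH(\tmf)\simeq\tmf\vee\rTHH(\tmf)$.

We use the following description of the complex bordism of $\tmf$ (\cite[Prop.~20.4]{Rezk}, \cite[\S5]{Mathew}):
\[
\OO=MU_*\tmf=\Z_{(p)}[a_1,a_2,a_3,a_4,a_6,e_4,e_5,\dots],\qquad |a_i|=|e_i|=2i .
\]
This ring classifies cubic curves with a coordinate on the formal group. The universal curve is the Weierstrass curve, and the coordinate is $z+\sum e_nz^{n+1}$ with $z=-x/y$. The unit $MU_*\to\OO$ classifies the resulting formal group law, and $MU_*MU$ coacts by changing the coordinate.

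A \emph{sheaf} is an evenly graded $\OO$-module in $MU_*MU$-comodules, that is, a graded quasi-coherent sheaf on the moduli of cubic curves. We write $H^s(F)=\Ext^s_{MU_*MU}(MU_*,F)$. For a complex, $H^s$ is hypercohomology and $\HH^j$ is the cohomology sheaf. Let $A$ be the quotient of $\OO$ given by
\[
A=\Z_{(p)}[a_4,a_6]\quad(p\geq5),\qquad A=\Z_{(3)}[a_2,a_4]\quad(p=3),
\]
and let $\m$ be its graded maximal ideal. This is the only prime of $A$ at which the curve is cuspidal of characteristic $p$.

The ring $A$ is a flat cover of the moduli stack, so $F\mapsto F(A)=A\otimes_\OO F$ is exact and faithful. For $p\geq5$ it is an equivalence onto evenly graded $A$-modules, and sheaves have no higher cohomology. For $p=3$ it is an equivalence onto evenly graded comodules over $A[r]/(r^3+a_2r^2+a_4r)$, where $r$ is the translation $x\mapsto x+r$. In that case \cite[\S5]{Bauer}
\begin{equation}\label{eq:bauer}
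H^*(\OO)=\frac{\Z_{(3)}[c_4,c_6,\Delta,\beta]\otimes E(\alpha)}{(c_4^3-c_6^2-1728\Delta)+(3,c_4,c_6)(\alpha,\beta)} .
\end{equation}
Here $\alpha\in H^1$ has weight $4$ and $\beta\in H^2$ has weight $12$. They detect the elements $\alpha\in\pi_3\tmf$ and $\beta\in\pi_{10}\tmf$.

Let $\Omega=\Omega^1=\Sigma^2\Omega^1_{\OO/MU_*}$, so that $da$ has weight $|a|+2$, and let $\Omega^2=\Lambda^2\Omega$.

\begin{lemma}\label{lem:pres}
The cotangent complex of $\OO$ over $MU_*$ is $\Sigma^{-2}\Omega$. There is a free resolution of $\OO$-modules $0\to F_1\to F_0\to\Omega\to0$ in which $F_0$ has basis $y_{10},y_{14},y_{2p^n}$ and $F_1$ has basis $\rho_n$, for $p^n\geq q$. Here $y_w$ has weight $w$, and
\[
\rho_n\longmapsto p\,y_{2p^n}+(\text{a combination of the $y_w$ with }w<2p^n).
\]
For $p=3$ we may take $y_{10}=da_4$ and $y_{14}=da_6$.
\end{lemma}

\begin{proof}
The cotangent complex is $\OO\otimes_{MU_*}\Omega^1_{MU_*}\to\Omega^1_\OO$. Modulo elements of positive degree this is the map on indecomposables. Let $m_n$ be the coefficients of the universal logarithm. Modulo decomposables, a generator of $MU_{2n}$ is $pm_n$ if $n+1$ is a power of $p$, and $m_n$ otherwise. The invariant differential of the Weierstrass curve is
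\[
dz/(1-a_1z-a_2z^2-2a_3v-2a_4zv-3a_6v^2),\qquad v=-1/y=z^3+\cdots,
\]
so modulo decomposables $m_1,m_2,\dots$ map to
\[
\tfrac12a_1,\quad\tfrac13a_2,\quad\tfrac12a_3,\quad\tfrac25a_4-e_4,\quad-e_5,\quad\tfrac37a_6-e_6,\quad-e_7,\quad-e_8,\ \dots
\]
Thus the generator of $MU_{2n}$ maps to a basis element, unless $n+1\geq q$ is a power of $p$, when it maps to $-pe_n$. Cancelling the basis elements leaves $F_1\to F_0$. This map is triangular with $p$ on the diagonal, so it is injective.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\kappa$ be the residue field of a prime of $A$ other than $\m$. Then $F_1\otimes\kappa\to F_0\otimes\kappa$ is injective. It is bijective if $\kappa$ has characteristic $p$ and the curve over $\kappa$ is supersingular.
\end{lemma}

\begin{proof}
We may replace $\kappa$ by its algebraic closure. Up to the cancelled summands, the dual map sends a first order deformation of the curve with its coordinate to the induced deformation of the formal group law. In characteristic zero or at height one, every deformation of a formal group law comes from a change of coordinate \cite{LT}, so the dual map is onto. In the remaining case the curve is supersingular, and the dual map is bijective by the Serre--Tate theorem \cite[2.9.1]{KM}.
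\end{proof}

\subsection{Method and Main Results}
We construct a cosimplicial commutative algebra $\K$ in sheaves, with a summand $\rK$ corresponding to $\rTHH(\tmf)$. It gives spectral sequences
\begin{align}
H^n(\rK)_w&\Longrightarrow\rTHH_{w-n}(\tmf),\label{eq:descent}\\
H^s(\HH^j\rK)&\Longrightarrow H^{s+j}(\rK).\label{eq:hyper}
\end{align}
The nonzero sheaves $\HH^j\rK$ turn out to be $\Omega^1$, $\Omega^2$ and a torsion sheaf $T$, in degrees $1$, $2$ and $3$.

At $p=3$ we study \eqref{eq:hyper} by restricting to the line $Z=\{3=a_2=0\}$. Its generic point is supersingular and its origin is the cusp, so there are maps
\[
\K_Z[a_4^{-1}]\longleftarrow\K_Z\longrightarrow\K_0=\K_Z/a_4 .
\]
The left side is known from Lemma~\ref{lem:flat}, and the cohomology sheaves of the right side follow from B\"okstedt's theorem. The two answers are compatible only in the presence of one differential, which gives the following.

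\begin{theorem}\label{thm:collapse}
At every odd prime, Spectral Sequence \eqref{eq:descent} is concentrated in $1\leq n\leq3$ and collapses. At $p=3$, every element of $\pi_*\tmf$ of Adams--Novikov filtration at least $3$ annihilates $\rTHH_*(\tmf)$. In particular $\alpha\beta$ and $\beta^2$ do.
\end{theorem}

\subsection{The Torsion Free Part}
Let $\sum l_nz^{n+1}$ be the logarithm of the curve $y^2=x^3+a_2x^2+a_4x+a_6$. For a rational polynomial $g$ in $a_2,a_4,a_6$, put
\[
\nabla g=\frac{\partial g}{\partial a_4}\,da_4+\frac{\partial g}{\partial a_6}\,da_6\ \in\ (A\otimes\Q)\{da_4,da_6\}.
\]
Let $L^1$ be the $A$-span of $da_4$, $da_6$ and all the $\nabla l_n$. Let $L^2$ be the span of the wedge products of two elements of $L^1$.

\begin{theorem}\label{thm:free}
As a $\pi_*\tmf$-module, the torsion free quotient of $\rTHH_*(\tmf)$ is $\Sigma^{-1}H^0(\Omega^1)\oplus\Sigma^{-2}H^0(\Omega^2)$. The module $H^0(\Omega^k)$ consists of the differential $k$-forms on $\Q[c_4,c_6]$ that the substitution $dc_i\mapsto\nabla c_i$ carries into $L^k$. The group $\rTHH_d(\tmf)$ is finitely generated, and its rank is the coefficient of $u^d$ in
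\[
\frac{u^9+u^{13}+u^{22}}{(1-u^8)(1-u^{12})} .
\]
\end{theorem}

\subsection{The Torsion Part}
For $n\geq1$ put $t_n=(3^{n-1}-1)/2$, and let
\[
\mathcal D=\{\,2\cdot3^n+10+24i\ :\ n\geq2,\ 0\leq i<t_n\,\}=\{28,64,88,112,136,172,\dots\}.
\]

\begin{theorem}\label{thm:even}
Let $d$ be even. The torsion subgroup of $\rTHH_d(\tmf)$ is $\Z/3$ if $p=3$ and $d\in\mathcal D$, and is zero otherwise. At $p=3$, the image of $\beta$ on $\rTHH_*(\tmf)$ is one copy of $\Z/3$ in each degree $d+3$ with $d\in\mathcal D$. It equals $\alpha$ times the even degree torsion.
\end{theorem}

For the odd degrees, put $u_n=u^{2p^n}$ and
\[
\Theta=\sum_{p^n\geq q}\frac{u_n(u_n-u^{10})(u_n-u^{14})}{(1-u_n)(1-u^8)(1-u^{12})} .
\]
When $p=3$, also put $\tau_n=(u^{12}u_n-u_{n+1})/(1-u^{24})$ and
\[
\Xi=\sum_{n\geq2}\tau_n\left(\frac{(u^4-u^{12})(1+u_n+u_{n+1})}{1-u^{12}}+\sum_{j\geq n+2}u_j\right).
\]

\begin{theorem}\label{thm:odd}
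Let $d$ be odd. The torsion subgroup of $\rTHH_d(\tmf)$ has order $p^c$, where $c$ is the coefficient of $u^{d+3}$ in $\Theta$ if $p\geq5$, and in $\Theta+\Xi$ if $p=3$.
\end{theorem}

For example, at $p=3$ and through degree $90$, the torsion of $\rTHH_*(\tmf)$ consists of one copy of $\Z/3$ in each of the degrees
\[
28,\ 31,\ 49,\ 64,\ 67,\ 75,\ 83,\ 85,\ 87,\ 88 .
\]
In degree $91$ it has order $9$.

\section{The descent spectral sequence}\label{sec:descent}

\subsection{An even resolution}
All maps of ring spectra in this section and the next are $E_\infty$ maps. Let $S=MU\sma\tmf$. The first two lemmas are standard; compare \cite[\S4]{HRW}.

\begin{lemma}\label{lem:cover}
There is a map of $MU$-algebras $P\to S$, onto in homotopy, with $P=MU\sma W_+$ and $H_*(W)$ polynomial of finite type on generators of positive even degree.
\end{lemma}

\begin{proof}
A polynomial generator $g\in\OO_{2n}$ gives a map $1+g\colon S^{2n}\to gl_1S$. This extends over $\Sigma^{2n}MU$, since $gl_1S$ has even homotopy. Take the wedge over all generators and let $W$ be its infinite loop space. The adjoint $\Sigma^\infty_+W\to S$ gives the required map, and $H_*(W)$ is polynomial by \cite[3.3, 3.4]{Wilson}.
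\end{proof}

\begin{lemma}\label{lem:rel}
Let $P'\to B$ be a map of connective ring spectra with even homotopy. Suppose it is onto in homotopy, with kernel $J$ generated by a regular sequence. Then $\THH_*(B/P')$ has a natural multiplicative increasing filtration $\Fil_k$, whose associated graded is the divided power algebra $\Gamma_{B_*}(\Sigma^2J/J^2)$. If $B_*$ is torsion free, then $\THH_*(B/P')$ is a filtered bicommutative Hopf algebra over $B_*$, naturally in $P'$, and this is an isomorphism of Hopf algebras.
\end{lemma}

\begin{proof}
We use the multiplicative K\"unneth spectral sequence \cite{EKMM,Tilson} twice. The first gives $\pi_*(B\sma_{P'}B)=\Lambda_{B_*}(\Sigma J/J^2)$, naturally, because filtration one splits by parity. The second computes $B\sma_{B\sma_{P'}B}B$ from $\Gamma_{B_*}(\Sigma^2J/J^2)$, and collapses by evenness.

The result is free over $B_*$, so the pinch map of the circle makes it a Hopf algebra \cite{AR}. The suspension classes $\Sigma^2J/J^2$ are primitive. If $B_*$ is torsion free, the Hopf algebra embeds in the rational symmetric algebra on these classes, and $\Fil_k$ is the part of polynomial degree at most $k$. This gives the remaining claims.
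\end{proof}

Let $E^\bullet$ be the \v Cech nerve of $\THH(\tmf)\to\THH(S/P)$. Relative $\THH$ commutes with pushouts, so
\[
E^b=\THH\big(\tmf\sma MU^{\sma(b+1)}\big/P^{\sma(b+1)}\big).
\]
Lemma~\ref{lem:rel} applies to $E^b$ and to $MU\sma E^b$. Indeed, each comes from a surjection of graded polynomial rings, and the kernel of such a map is generated by part of a set of polynomial generators. Define
\[
\K=MU_*(E^\bullet),
\]
and let $\rK$ be the kernel of the augmentation to $\Fil_0\K=MU_*(\tmf\sma MU^{\sma(\bullet+1)})$.

The fiber of $\THH(\tmf)\to E^0$ is $1$-connective, so the spectral sequence of $E^\bullet$ converges strongly to $\THH_*(\tmf)$. Each $E^b$ is an $MU$-module, so $\K^b$ is an extended comodule with primitives $\pi_*E^b$. The $E_2$-term is therefore $H^*(\K)$. The augmentation splits off the Adams--Novikov spectral sequence of $\tmf$. The complement is \eqref{eq:descent}, a module over that spectral sequence.

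The terms of $\K$ are free $\OO$-modules in nonnegative weights. Filtering by the weight of the generators shows that tensor products with such a complex are derived tensor products. We use this without further comment.

\subsection{The Hodge filtration}
By a \emph{cover} we mean a map $(MU\to S)\to(P'\to B)$ of arrows of ring spectra with the following properties. The map $P'_*\to B_*$ is onto, and $P'_*$ and $B_*$ are polynomial over $MU_*$ and $\OO$ respectively, of finite type on generators of positive even degree. Taking \v Cech nerves over $MU$ and $S$ gives a filtered cosimplicial $\OO$-algebra
\[
C^\bullet(P',B)=\THH_*(B^\bullet/P'^\bullet).
\]
For example, $\K=C^\bullet(MU\sma P,MU\sma S)$.

\begin{lemma}\label{lem:hodge}
There are natural multiplicative equivalences
\[
(L\Lambda^k\Omega)[-k]\simeq\gr_kC^\bullet(P',B).
\]
\end{lemma}

\begin{proof}
We follow \cite[Thm.~3.1]{BMS} and omit $\pi_*$ from the notation. Since $L_{B^b/P'^b}=J/J^2[1]$, d\'ecalage \cite[I.4.3]{Illusie} gives
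\[
\gr_kC^b=\Sigma^{2k}(L\Lambda^kL_{B^b/P'^b})[-k].
\]
By transitivity, the cone of $B^\bullet\otimes_\OO L_{\OO/MU_*}\to L_{B^\bullet/P'^\bullet}$ is the cone of
\[
B^\bullet\otimes_{P'^\bullet}\Omega^1_{P'^\bullet/MU_*}\longrightarrow\Omega^1_{B^\bullet/\OO}.
\]
Both of these modules have the form $B^\bullet\otimes N\otimes\Z^{\bullet+1}$ with $N$ free abelian, and $\Z^{\bullet+1}$ is cosimplicially contractible. Hence so are their positive exterior and divided powers, even after tensoring with any cosimplicial module. It follows that $L\Lambda^kL_{B^\bullet/P'^\bullet}$ has the same totalization as $B^\bullet\otimes_\OO L\Lambda^kL_{\OO/MU_*}$. Faithfully flat descent and Lemma~\ref{lem:pres} finish the proof.
\end{proof}

As a complex of $\OO$-modules, $(L\Lambda^k\Omega)[-k]$ is represented by the Koszul complex
\[
G_k=\big(\Gamma^kF_1\to\Gamma^{k-1}F_1\otimes F_0\to\dots\to\Lambda^kF_0\big),
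\]
placed in degrees $0,\dots,k$. The differential of $G_k\otimes_\OO\F_p$ is zero. The filtration of $C^\bullet$ is finite in each weight, so any map of covers induces a quasi-isomorphism.

\section{The fiber at the cusp}\label{sec:cusp}
Let $D^\bullet=C^\bullet(P,S)\otimes_\OO\F_p$. The multiplication of $MU$ gives a map of covers, and hence a filtered quasi-isomorphism $\K\otimes_\OO\F_p\to D^\bullet$. In this section $H^*$ denotes the cohomology of a complex of vector spaces.

\begin{lemma}\label{lem:H0}
We have $H^0(D^\bullet)=\F_p[\mu]$, with $\mu$ of weight $2q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hodge}, $H^0(D^\bullet)$ lies in weights divisible by $2q$, and it contains a nonzero class $\mu\in\Fil_1$ of weight $2q$. It is therefore enough to embed it as a ring in $\THH_*(\F_p)=\F_p[x]$, where $|x|=2$ \cite{Bo}.

The ring $\THH_*(P;\F_p)$ is exterior on odd classes, which act trivially on $\F_p[x]$. So the K\"unneth spectral sequence for
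\[
\THH(\F_p/P)=\THH(\F_p)\sma_{\THH(P;\F_p)}H\F_p
\]
is even, and shows that $\THH_*(\F_p/P)$ is free over $\F_p[x]$. By faithfully flat descent, $H^0$ of $\THH_*(\F_p/P^{\sma(\bullet+1)})$ is $\F_p[x]$.

Now $\K\otimes_\OO\F_p=\pi_*(H\F_p\sma_{\tmf}E^\bullet)$ maps to this cosimplicial ring. In degree zero the map factors through $D^0\to\THH_*(\F_p/P)$. On associated graded objects the latter is $\Gamma$ applied to $J/\mathfrak nJ\to\mathfrak n/\mathfrak n^2$, where $J$ and $\mathfrak n$ are the kernels of $P_*\to\OO$ and $P_*\to\F_p$. This is injective, since $J$ is generated by part of a set of polynomial generators.
\end{proof}

\begin{prop}\label{prop:fiber}
There is an isomorphism of algebras
\[
H^*(\K\otimes_\OO\F_p)=\F_p[\mu]\otimes E(V),\qquad V=\F_p\{y_{10},y_{14},y_{2q}\}\subset H^1,
\]
where $V$ is the part of $\Omega\otimes_\OO\F_p$ of weight at most $2q$.
\end{prop}

\begin{proof}
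By Lemma~\ref{lem:rel}, $D^\bullet$ is a cosimplicial object in the abelian category of connected bicommutative Hopf algebras over $\F_p$. We use the structure theory of these from \cite{MM}. Let $f\colon U\to U'$ be the first differential of the normalized complex, so that $U=D^0$ and $D^1\cong U\otimes U'$.

Counting divided power generators gives $\len(D^b)=\len(U)\len(U')^b$. By the Dold--Kan correspondence the other normalized terms are trivial, so $D^\bullet$ is the cobar complex for $\Cotor^{U'}(U,\F_p)$. Since $\OO$ has two more generators than $MU_*$, in degrees $8$ and $12$, the same count gives
\[
\len(U')/\len(U)=1/(1-u^{10})(1-u^{14}).
\]
The Hopf kernel of $f$ is $H^0(D^\bullet)=\F_p[\mu]$. The Hopf cokernel $Q$ therefore satisfies
\[
\len(Q)=1/(1-u^{10})(1-u^{14})(1-u^{2q}).
\]

The dual of $D^1$ is a domain, because it has a filtration with polynomial associated graded. The dual of $Q$ embeds in it, and so is polynomial by Borel's theorem. Its generators must have weights $10$, $14$ and $2q$.

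Each $D^b$ is free over $\F_p[\mu]$, and by change of rings
\[
H^*(D^\bullet/\mu)=\Cotor^{U'}(\im f,\F_p)=\Cotor^Q(\F_p,\F_p).
\]
This is exterior on three classes of degree one, with weights $10$, $14$ and $2q$. The obstructions to lifting them to $D^\bullet$ lie in $H^2(D^\bullet)$ in weights at most zero, so they vanish. Hence $H^*(D^\bullet)\to H^*(D^\bullet/\mu)$ is onto, $\mu$ acts injectively, and $H^*(D^\bullet)$ has the stated form.

Finally, for $k\geq2$ the complex $G_k\otimes\F_p$ vanishes in degrees $0$ and $1$ in weights at most $2q$. In those weights $H^1(D^\bullet)$ thus agrees with $H^1(\gr_1D^\bullet)=\Omega\otimes\F_p$.
\end{proof}

\section{The cohomology sheaves}\label{sec:sheaves}

\begin{prop}\label{prop:sheaves}
The sheaves $\HH^j\rK$ vanish unless $1\leq j\leq3$. For $k=1,2$ the sheaf $\HH^k\rK=\Omega^k=L\Lambda^k\Omega$ is torsion free. The sheaf $T=\HH^3\rK$ is finite in each weight, and
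\[
\len T(A)=\Pi\cdot\sum_{p^n\geq q}\frac{u_n(u_n-u^{10})(u_n-u^{14})}{1-u_n},
\]
where $\Pi$ is the Poincar\'e series of $A$ over $\Z_{(p)}$.
\end{prop}

\begin{proof}
The ideal $\m$ is generated by a regular sequence of length three. By Proposition~\ref{prop:fiber} and three applications of Nakayama's lemma, $\HH^j\K=0$ for $j>3$.

Let $Y=\operatorname{Spec}A\setminus\{\m\}$. By Lemmas~\ref{lem:pres} and~\ref{lem:flat}, $\Omega(A)$ is flat over $Y$, of generic rank two. So the restriction of $G_k(A)$ to $Y$ is a flat module in degree $k$, and it is zero for $k\geq3$. The local cohomology $R\Gamma_\m A$ is concentrated in degree $3$. Hence the first term of the triangle
\[
R\Gamma_\m G_k(A)\to G_k(A)\to R\Gamma(Y;G_k(A))
\]
has cohomology only in degrees at least $3$.

For $k\leq2$ it follows that $G_k(A)$ has cohomology only in degree $k$, and that this is torsion free. For $k\geq3$ it follows that the cohomology lies in degrees at least $3$ and is finite in each weight. Therefore $\HH^k\K=\HH^k\gr_k\K$ for $k\leq2$, and $T$ is the only cohomology of $\K/\Fil_2\K$. The isomorphism $\Omega\cong\HH^1\K$ respects coactions by naturality, and $\Omega^2\cong\HH^2\K$ is given by the cup product.

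Let $\chi$ denote the alternating sum of $\len$ over the cohomology of a complex. Filtering $A$ by powers of its ideal of positive degree elements gives
\[
-\len T(A)=\sum_{k\geq3}\chi(G_k(A))=\Pi\cdot\sum_{k\geq3}\chi(G_k\otimes_\OO\Z_{(p)}).
\]
The sum over all $k$ of the complexes $G_k\otimes\Z_{(p)}$ is the tensor product of $E(y_{10},y_{14})$ with the complexes $\Gamma(\rho_n)\otimes E(y_{2p^n})$. The $n$th of these is quasi-isomorphic to the sum of $\Z_{(p)}$ and, for each $i\geq1$, a copy of $\Z/p$ in degree $1$ and weight $2p^ni$ lying in $G_i$. A derived tensor product of two or more copies of $\Z/p$ has $\chi=0$. So $-\chi(G_k\otimes\Z_{(p)})$ is the coefficient of $\zeta^k$ in
\[
(1-\zeta u^{10})(1-\zeta u^{14})\sum_{p^n\geq q}\ \sum_{i\geq1}\zeta^iu_n^i .
\]
Summing over $k\geq3$ gives the formula.
\end{proof}

\begin{lemma}\label{lem:lattice}
The modules $H^0(\Omega^k)$ are the lattices described in Theorem~\ref{thm:free}.
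\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pres}, $da_1=da_2=da_3=0$ in $\Omega$. The logarithm in the universal coordinate has coefficients in $MU_*\otimes\Q$, so these have zero differential. Differentiating and passing to $A$ gives
\[
\sum_n\nabla l_n\,z^{n+1}=\Big(\sum_n(n+1)l_nz^n\Big)\Big(\sum_nde_n\,z^{n+1}\Big).
\]
The first factor on the right is a unit of $A[[z]]$, so the $de_n$ and the $\nabla l_n$ have the same span. As $\Omega^k$ is torsion free, $\Omega^k(A)=L^k$. Finally $\OO\otimes\Q=MU_*\otimes\Q[c_4,c_6]$, so $H^0(\Omega^k)\otimes\Q$ is the module of $k$-forms on $\Q[c_4,c_6]$. A rational section of a torsion free sheaf is integral exactly when it is integral over the cover $A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:collapse}--\ref{thm:odd} for $p\geq5$]
The $E_2$-term of \eqref{eq:descent} consists of $\Omega^1(A)$, $\Omega^2(A)$ and $T(A)$ in filtrations $1$, $2$ and $3$. All weights are even, so $d_2=0$, and there is no room for longer differentials. The even homotopy is $\Omega^2(A)$. The odd homotopy is an extension of the torsion free module $\Omega^1(A)$ by $T(A)$, and $\len T(A)=\Theta$.
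\end{proof}

\section{The cohomology of the differential forms}\label{sec:forms}
From now on $p=3$. The ideals $(3,a_2)$ and $I=(3,a_2,a_4)$ of $A$ are invariant. We write $\OO_Z$ and $\OO/I$ for the quotient sheaves. The element $a_4$ is a global section of $\OO_Z$, and there $\Delta=\pm a_4^3$.

\subsection{Inverting $\beta$}
Let $X=\OO\{1,r,r^2\}$ be the direct image of the structure sheaf of $\operatorname{Spec}A$. For any sheaf $F$, the sheaf $X\otimes F$ has sections $F(A)$ and no higher cohomology. There is an exact sequence
\[
0\to\OO\to X\xrightarrow{d/dr}\Sigma^4X\to\Sigma^{12}\OO\to0 .
\]
Splicing copies of it shows that $H^*(F)$ is computed by a periodic complex
\begin{equation}\label{eq:periodic}
F(A)\to\Sigma^4F(A)\to\Sigma^{12}F(A)\to\Sigma^{16}F(A)\to\Sigma^{24}F(A)\to\cdots .
\end{equation}
For $F=\OO/I$ and $F=\OO_Z$ the differentials are $a_4$-linear and lower the weight of the generator, so they vanish. In particular the periodicity class is nonzero, and by \eqref{eq:bauer} it is $\pm\beta$. The class $\alpha$ is that of the extension $\OO\{1,r\}$, up to sign, and it is nonzero modulo $I$.

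Write $\hH^*=\beta^{-1}H^*$. For a sheaf $F$ we have $H^s(F)=\hH^s(F)$ when $s\geq1$, and $\beta\colon H^0(F)\to H^2(F)$ is onto. Moreover
\begin{gather*}
R:=\hH^*(\OO)=\F_3[\Delta,\beta^{\pm1}]\otimes E(\alpha),\\
H^*(\OO/I)=\F_3[\beta]\otimes E(\alpha),
\end{gather*}
and $\hH^*(\OO_Z)$ is free of rank two over $\F_3[a_4,\beta^{\pm1}]$.

\subsection{One-forms}
Let $\Omega_1\subset\Omega$ be the subsheaf generated by $y_{10}$ and $y_{14}$. For $n\geq2$ let $\Omega_n$ be the subsheaf generated in weights at most $2\cdot3^n$. Put $w_n=2\cdot3^n+12$, so that
\[
w_n+24t_n=2\cdot3^{n+1}.
\]

\begin{prop}\label{prop:oneforms}
There are classes $g_n\in H^1(\Omega^1)$ of weight $w_n$ such that
\[
\hH^*(\Omega^1)=\bigoplus_{n\geq2}R/(\Delta^{t_n})\cdot g_n .
\]
Moreover, $\Omega_2/I\cong\Sigma^{10}X/I$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pres}, $\Omega_n$ is presented by the first $n+1$ generators and the first $n-1$ relations, and $\Omega_{n+1}/\Omega_n=\Sigma^{2\cdot3^{n+1}}\OO/3$. We prove by induction that
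\begin{equation}\label{eq:induct}
\hH^*(\Omega_n)=R\cdot g_n\oplus\bigoplus_{j<n}R/(\Delta^{t_j})\cdot g_j .
\end{equation}
Since $t_1=0$, the first claim follows by passing to the colimit.

The coaction sends $a_6$ to $a_6+ra_4$ plus a polynomial in elements of degree less than $8$. It sends $a_4$ to $a_4$ plus such a polynomial. All elements of degree less than $8$ have zero differential. So $da_4$ is invariant and $da_6\mapsto da_6+r\,da_4$. This identifies $\Omega_1$ with $\Sigma^{10}\OO\{1,r\}$ and gives an exact sequence
\[
0\to\Omega_1\to\Sigma^{10}X\to\Sigma^{18}\OO\to0 .
\]
Taking $g_1$ to be its class proves \eqref{eq:induct} for $n=1$.

Assume \eqref{eq:induct} for $n$. Since $3R=0$, the module $\hH^*(\OO/3)$ is free over $R$ on $1$ and a class $\epsilon$ of degree $-1$ and weight $0$. Consider the connecting map $\delta$ for $\Omega_n\subset\Omega_{n+1}$. Both $\delta(\epsilon)$ and $\delta(1)$ have weight $2\cdot3^{n+1}$.

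The group $\hH^0(\Omega_n)$ is spanned by classes $\alpha\beta^{-1}\Delta^ig_j$, whose weights are prime to $3$. So $\delta(\epsilon)=0$. The nonzero classes $\Delta^ig_j$ with $j<n$ have weight less than $2\cdot3^n$. So $\delta(1)=c\,\Delta^{t_n}g_n$ for some $c\in\F_3$.

Suppose $c=0$. Then $\hH^*(\Omega_{n+1})$ is the sum of a free $R$-module of rank three and a module killed by a power of $\Delta$. After multiplying by powers of $\beta$, a basis of the free summand defines a map to $\Omega_{n+1}$ from three shifted copies of $\OO$, in the derived category. A power of $\Delta$ kills $\hH^*$ of its cone. This remains true after tensoring with $\OO_Z$, which is built from four shifted copies of $\OO$. Hence
\[
\hH^*(\Omega_{n+1}\otimes^L\OO_Z)[a_4^{-1}]
\]
has rank six over the graded field $\F_3[a_4^{\pm1},\beta^{\pm1}]$. But by Lemma~\ref{lem:flat}, $\Omega_{n+1}(A)\otimes^L\F_3[a_4^{\pm1}]$ is a free module of rank two. The complex \eqref{eq:periodic} then bounds the rank by four, a contradiction.

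Thus $c\neq0$ and $\ker\delta=R\epsilon$. Choosing a lift $g_{n+1}$ of $\beta\epsilon$ gives \eqref{eq:induct} for $n+1$.

For $n=1$, the equation $\delta(1)=\pm g_1$ says that the pullback of $\Omega_2\to\Sigma^{18}\OO/3$ along $\OO\to\OO/3$ is $\Sigma^{10}X$. So $\Sigma^{10}X$ maps onto $\Omega_2$. Modulo $I$ both have dimension three, which proves the last claim.
\end{proof}

\subsection{Two-forms}

\begin{cor}\label{cor:twoforms}
We have
\[
\hH^*(\Omega^2)=\bigoplus_{2\leq n\leq n'}R/(\Delta^{t_n})\cdot g_{n,n'}\ \oplus\bigoplus_{2\leq n<n'}R/(\Delta^{t_n})\cdot h_{n,n'} .
\]
Here $g_{n,n'}$ has degree $2$ and weight $w_n+w_{n'}$, and $h_{n,n'}$ has degree $1$ and weight $w_n+2\cdot3^{n'+1}$.
\end{cor}

\begin{proof}
Let $N=\bigoplus_{n\geq2}\Sigma^{w_n}\OO/\Delta^{t_n}$. The classes $g_n$ extend to a map $\varphi\colon N[-1]\to\Omega$ in the derived category, and $\varphi$ is an isomorphism on $\hH^*$. Both $N$ and $\Omega$ are increasing unions of sheaves finitely built from shifts of $\OO$, and $\hH^*$ commutes with such unions. Therefore $\varphi\otimes\varphi$ is also an isomorphism on $\hH^*$.

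Since $2$ is invertible we may pass to antisymmetric summands. That of $\Omega\otimes^L\Omega$ is $\Omega^2$, by Proposition~\ref{prop:sheaves}. That of the source is the symmetric summand of $N\otimes^LN$, shifted by $[-2]$. Using two-term resolutions, the symmetric summand of $\OO/\Delta^t\otimes^L\OO/\Delta^t$ is $\OO/\Delta^t$, while for $t<t'$
\[
\OO/\Delta^t\otimes^L\OO/\Delta^{t'}\simeq\OO/\Delta^t\oplus\Sigma^{24t'}\OO/\Delta^t[1]. \qedhere
\]
\end{proof}

\section{The last differential and $\rTHH_*(\tmf)$}\label{sec:last}
Put $\K_Z=\K\otimes\OO_Z$ and $\K_0=\K\otimes\OO/I$, and define $\rK_Z$ and $\rK_0$ in the same way.

\subsection{The differential}
By Proposition~\ref{prop:fiber}, $\HH^j\K_0=\F_3[\mu]\otimes\Lambda^jV$ with $V=\Omega_2/I$. The class $\mu$ has weight $18$, and it is invariant because $\HH^0\K_0$ vanishes in weights $10$ and $14$. Let $\lambda$ generate $\Lambda^3V$. Consider the multiplicative spectral sequence
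\begin{equation}\label{eq:cusp}
H^s(\HH^j\K_0)\Longrightarrow H^{s+j}(\K_0).
\end{equation}

By Proposition~\ref{prop:oneforms}, $V$ and the summand $\Lambda^2V$ of $V\otimes V$ have no higher cohomology. So rows $j=1$ and $j=2$ are concentrated in $s=0$ and are killed by $\beta$. Rows $0$ and $3$ together form
\[
E(\alpha,\lambda)\otimes\F_3[\beta,\mu],
\]
where $\alpha$, $\beta$, $\mu$ and $\lambda$ have (total degree, weight) equal to $(1,4)$, $(2,12)$, $(0,18)$ and $(3,42)$. Since $\beta$ acts injectively on row $0$, no differential enters or leaves rows $1$ and $2$. The only possible differential is thus the one determined by $d_4(\lambda)$, which is a multiple of $\beta^2\mu$.

\begin{theorem}\label{thm:diff}
In Spectral Sequence \eqref{eq:cusp} we have $d_4(\lambda)=\pm\beta^2\mu$.
\end{theorem}

\begin{proof}
Suppose not. Then \eqref{eq:cusp} collapses, and the ring $\hH^*(\K_0)$ is generated by $\alpha$, $\beta^{\pm1}$, $\mu$ and a lift of $\lambda$. We claim that these all lift to $\hH^*(\K_Z)$ along the triangle
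\[
\Sigma^8\K_Z\xrightarrow{a_4}\K_Z\to\K_0 .
\]
This is clear for $\alpha$ and $\beta^{\pm1}$. The obstruction for a class of degree $n$ and weight $w$ lies in $\hH^{n+1}(\K_Z)_{w-8}$. Weights are bounded below in each degree, so this group is zero if $\hH^{n+1}(\K_0)$ vanishes in the weights $w-8j$ for all $j\geq1$.

The group $\hH^1(\K_0)$ is spanned by the classes $\alpha\mu^i$ and $\beta^{-1}\lambda\mu^i$, of weights $4+18i$ and $30+18i$. None of these is $18-8j$, so $\mu$ lifts. The group $\hH^4(\K_0)$ is spanned by the classes $\beta^2\mu^i$ and $\alpha\lambda\mu^i$, of weights $24+18i$ and $46+18i$. None of these is $42-8j$ with $j\geq1$, so $\lambda$ lifts. The ring map $\hH^*(\K_Z)\to\hH^*(\K_0)$ is therefore onto, and $a_4$ acts injectively on $\hH^*(\K_Z)$.

On the other hand, the generic point of $Z$ is supersingular. By Lemma~\ref{lem:flat} we have $\Omega\otimes^L\OO_Z[a_4^{-1}]=0$, so $\rK_Z[a_4^{-1}]$ is acyclic by Lemma~\ref{lem:hodge}. Thus every element of $\hH^*(\rK_Z)$ is killed by a power of $a_4$. It follows that $\hH^*(\rK_Z)=0$, and then $\hH^*(\rK_0)=0$. But the latter contains $\mu\neq0$.
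\end{proof}

\begin{cor}\label{cor:vanish}
We have $H^n(\rK)=0$ unless $1\leq n\leq3$.
\end{cor}

\begin{proof}
The differential $d_4$ is injective on row $3$, and it hits every $\alpha^e\beta^i\mu^k$ with $i\geq2$ and $k\geq1$. The summand of row $0$ belonging to $\rK_0$ is the ideal generated by $\mu$. So $H^n(\rK_0)=0$ for $n\geq4$. Nakayama's lemma, applied to $a_4$, then $a_2$, then $3$, gives the same for $\rK$. The group $H^0(\rK)$ vanishes because $\HH^0\rK$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Corollary~\ref{cor:vanish} gives the range, and the collapse follows since all weights are even. Every element of $\rTHH_*(\tmf)$ has filtration at least $1$, while filtration $4$ is zero.
\end{proof}

\subsection{The Even Degrees}

\begin{proof}[Proof of Theorems~\ref{thm:free} and~\ref{thm:even}]
The ring $A$ and the element $r$ lie in weights divisible by $4$, so Lemma~\ref{lem:pres} shows that $H^*(\Omega^k)$ lies in weights congruent to $2k$ modulo $4$. In \eqref{eq:hyper} there is therefore no differential from $H^0(\Omega^2)$ to $H^2(\Omega^1)$. We obtain
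\[
H^1(\rK)=H^0(\Omega^1),\qquad H^2(\rK)=H^1(\Omega^1)\oplus H^0(\Omega^2),
\]
where the two summands lie in different weights. We also see that $H^2(\Omega^1)$ injects into $H^3(\rK)$, and that $H^3(\rK)$ is finite in each weight.

The even homotopy of $\rTHH(\tmf)$ is $H^2(\rK)$. The odd homotopy is an extension of the torsion free module $H^0(\Omega^1)$ by $H^3(\rK)$. With Lemma~\ref{lem:lattice} this proves Theorem~\ref{thm:free}. The even torsion is $H^1(\Omega^1)$, which has basis $\Delta^ig_n$ for $0\leq i<t_n$. These classes lie in the degrees $w_n+24i-2$, which make up $\mathcal D$ without repetition.

Multiplication by $\beta$ kills filtration $2$. On filtration $1$ it is the surjection $H^0(\Omega^1)\to H^2(\Omega^1)\subset H^3(\rK)$. Finally $H^2(\Omega^1)=\alpha H^1(\Omega^1)$ has basis $\alpha\Delta^ig_n$, by Proposition~\ref{prop:oneforms}.
\end{proof}

\subsection{The Odd Degrees}

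\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The odd torsion is $H^3(\rK)$, with weight $d+3$ contributing to degree $d$. In \eqref{eq:hyper} the groups $H^0(\Omega^1)$ and $H^0(\Omega^2)$ survive unchanged. In each weight the other terms are finite and almost all zero, so we may compare their alternating sum of lengths with that of the abutment. By Corollary~\ref{cor:vanish}, and after cancelling $H^1(\Omega^1)$, this gives
\begin{multline*}
\len H^3(\rK)=\sum_{s\geq0}(-1)^s\len H^s(T)\\
+\sum_{s\geq2}(-1)^s\len H^s(\Omega^1)-\sum_{s\geq1}(-1)^s\len H^s(\Omega^2).
\end{multline*}

By \eqref{eq:periodic}, the first sum is $\len T(A)\cdot(1-u^4)/(1-u^{12})$. Since $\Pi=1/(1-u^4)(1-u^8)$, Proposition~\ref{prop:sheaves} shows that this is $\Theta$.

The classes $\Delta^ig_n$ with $i<t_n$ have generating function $\tau_n$. By Proposition~\ref{prop:oneforms}, the second sum is
\[
\sum_{n\geq2}\tau_n\,\frac{u^4-u^{12}}{1-u^{12}} .
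\]

For the last term we use Corollary~\ref{cor:twoforms}. The summand on $g_{n,n'}$ starts with $\alpha\beta^{-1}g_{n,n'}$ in $H^1$, and it contributes $\tau_nu_{n'}(u^4-u^{12})/(1-u^{12})$. The summand on $h_{n,n'}$ contributes $\tau_nu_{n'+1}(1-u^4)/(1-u^{12})$. So the last term, with its sign, is
\[
\sum_{n\geq2}\frac{\tau_n}{1-u^{12}}\Big((u^4-u^{12})\sum_{j\geq n}u_j+(1-u^4)\sum_{j\geq n+2}u_j\Big).
\]
Adding this to the second sum gives $\Xi$.
\end{proof}

\end{document}
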